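\documentclass[preprint,amsmath,amssymb]{revtex4}
\begin{document}

\title{Sharp limits on stopping slow light by a controlling laser field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stopping of a slow-light pulse of arbitrary shape and strength in the nonlinear $\Lambda$-model. We find all memory patterns that the controlling laser can write from a given pulse. They are described by one inequality between integral kernels. A pulse that does not empty the initial atomic level can be frozen on the spot if and only if its optical and spin coherences are proportional. Otherwise it has a braking distance that no laser power can remove. For soliton trains the inequality becomes the positivity of a finite matrix. For a single soliton we disprove the conjecture of Rybin, Vadeiko and Bishop that instant switch-off gives the shortest stopping distance, and we find the true minimum at a given peak Rabi frequency. A trace formula shows that the conjecture does hold on average over the frequency of the soliton.
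\end{abstract}
\keywords{lambda model, slow light, soliton, optimal control}
\maketitle

Experiments with cold and hot atomic vapors have shown that a light pulse can be slowed down, stopped and released by varying a second, controlling laser \cite{Hau,Liu,Phillips}. For a weak pulse the process is linear, and both its nonadiabatic regime \cite{Matsko} and the optimal shaping of the controlling field \cite{Gorshkov} are well understood. Less is known when the pulse changes the state of the atoms appreciably. Rybin, Vadeiko and Bishop \cite{RVB,RVB2} constructed a slow-light soliton on an arbitrary time-dependent background and found the place and shape of the memory bit it leaves behind. They conjectured that the stopping distance is shortest when the background is turned off at once. Later work added solvable switching regimes \cite{RVB3}, the displacement of imprints by solitonic control pulses \cite{Groves,GCE}, and inverse scattering transforms on zero and nonzero backgrounds \cite{CPA,LBK}. These works compute the response to given fields. In this paper we solve the converse problem, for pulses that need not be solitons: we determine every stored pattern that the controlling field can produce. The answer gives sharp bounds on the stopping distance and settles the conjecture.

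We use the lossless sharp-line model of Ref.~\cite{RVB}. The atoms have lower levels $|1\rangle,|2\rangle$, upper level $|3\rangle$ and detuning $\Delta$. Their state is $\rho=\psi\psi^\dagger$. In the variables $\zeta=(x-x_0)/c$, $\tau=t-\zeta$ the Maxwell-Bloch equations read
\begin{equation}\label{MB}
\partial_\tau\psi=-i(\Delta J+H_I)\psi,\qquad
\partial_\zeta H_I=-i\nu[J,\rho].
\end{equation}
Here $J=|3\rangle\langle3|$, $H_I=-\frac12(\Omega_a|3\rangle\langle1|+\Omega_b|3\rangle\langle2|)+h.c.$, and $\nu=\nu_0/2$, where $\nu_0$ is the coupling constant. The medium ends at $\zeta=L$, which may be arbitrarily far away. Upstream of the pulse the atoms are in the state $|1\rangle$, and the fields are $\Omega_a=0$, $\Omega_b=\Omega(\tau)$. Let $H_0$ be the corresponding value of $H_I$. Integration over $\zeta$ gives
\begin{equation}\label{MB1}
\partial_\tau\psi=-\left(i\Delta J+iH_0+\nu[J,R]\right)\psi,\qquad
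R_{jk}=\int_{-\infty}^\zeta\rho_{jk}\,d\zeta ,
\end{equation}
so that $\Omega_a=i\nu_0R_{31}$ and $\Omega_b=\Omega+i\nu_0R_{32}$. The divergent element $R_{11}$ drops out. The right-hand side is locally Lipschitz on functions for which $\psi-|1\rangle$ decays upstream at a given exponential rate, so the solution is unique in this class.

Our scenario is as follows. At $\tau=0$ the pulse is inside the medium. From then on we choose the complex function $\Omega(\tau)$ freely, subject only to the integrability of $|\Omega|$ and $|\Omega|^2$ over $\tau>0$. We call ${\cal E}=\int_0^\infty|\Omega|^2d\tau$ the fluence.

We first write Eq.~(\ref{MB1}) in a linear form. A pulse is labeled by a {\em profile} $\varphi=(\varphi_2,\varphi_3)^T$. This is a function of $\zeta\le L$ that vanishes at $-\infty$ and, for some fixed $\eta>0$, has a finite norm
$$
\|\varphi\|^2=\int_{-\infty}^L|\varphi'|^2e^{-2\eta\zeta}d\zeta .
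$$
The prime denotes $\partial_\zeta$. We also put $\varphi_1\equiv1$ and introduce the kernel
\begin{equation}\label{F}
F_\varphi(x,y)=\sum_{j=2,3}\int_0^\infty\varphi_j'(x-t)\,\varphi_j'(y-t)^*\,dt .
\end{equation}
It is continuous, bounded by $\|\varphi\|^2e^{\eta(x+y)}$, and nonnegative as an operator. Hence $S=1+F_\varphi$, restricted to $x,y\le\zeta$, is invertible for every $\zeta$, also on bounded functions. Denote the value of $S^{-1}h$ at the end point $\zeta$ by $({\cal T}h)(\zeta)$. The atomic state belonging to the profile is
\begin{equation}\label{psi}
\psi_j={\cal T}\varphi_j,\qquad j=1,2,3 .
\end{equation}
It depends continuously on $\varphi$, uniformly in $\zeta\le L$. It solves Eq.~(\ref{MB1}) exactly if the profile obeys the weak-probe equations
\begin{equation}\label{lin}
\partial_\tau\varphi_2=\tfrac i2\Omega^*\varphi_3,\qquad
\partial_\tau\varphi_3=\tfrac i2\Omega\varphi_2-(i\Delta+\nu I)\varphi_3,\qquad
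(Ih)(x)=\int_{-\infty}^xh .
\end{equation}

Integral equations of this Marchenko type have long been used for Maxwell-Bloch systems \cite{GZM}, and the kernel (\ref{F}) is that of Ref.~\cite{FKRS}. The representation is only our tool, but we verify it in the form we need. The check rests on three identities,
\begin{eqnarray}
IS+SI^\dagger&=&\sum_{j=1}^3\varphi_j\varphi_j^\dagger ,\label{id1}\\
\partial_\tau F_\varphi&=&-\nu\,\varphi_3\varphi_3^\dagger ,\label{id2}\\
\partial_\zeta\langle h,S^{-1}k\rangle&=&({\cal T}h)^*\,{\cal T}k .\label{id3}
\end{eqnarray}
Here $\langle h,k\rangle=\int_{-\infty}^\zeta h^*k$ and $(I^\dagger h)(x)=\int_x^\zeta h$. In the first two identities the integrand in Eq.~(\ref{F}) becomes a total $t$-derivative, and in the first we also use $I+I^\dagger=\varphi_1\varphi_1^\dagger$. The third holds for bounded continuous $h,k$, one of which decays exponentially. It follows from $\partial_\zeta(S^{-1}k)=-({\cal T}k)S^{-1}F_\varphi(\cdot,\zeta)$, obtained by differentiating the equation for $S^{-1}k$ with respect to its upper limit.

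Put $X_j=S^{-1}\varphi_j$ and $S^{-1}=1-\Gamma$. Multiplying Eq.~(\ref{id1}) by $S^{-1}$ on both sides gives
$$
\sum_jX_j(x)X_j(y)^*=1-\int_y^\zeta\Gamma(x,t)\,dt-\int_x^\zeta\Gamma(t,y)\,dt .
$$
At $x=y=\zeta$ this is the normalization $|\psi|=1$. By Eq.~(\ref{id3}), $R_{jk}=\langle\varphi_k,X_j\rangle$. Equation (\ref{id2}), and Eq.~(\ref{id1}) applied to $X_3$, then yield
$$
\partial_\tau X_j=S^{-1}\partial_\tau\varphi_j+\nu R_{j3}X_3,\qquad
S^{-1}I\varphi_3=\sum_kR_{3k}X_k-I^\dagger X_3 .
$$
We insert Eq.~(\ref{lin}) and evaluate at the end point, where $I^\dagger X_3=0$. The result is Eq.~(\ref{MB1}).

This description covers every pulse that has fully entered a cell $0\le\zeta\le L$. Let $\psi(\zeta)$ be a unit vector with bounded derivative and $\psi(0)=|1\rangle$, with its phase chosen so that $\psi^\dagger\psi'=0$. It is proved in Sec.~3 of Ref.~\cite{FKRS} that there is an operator $U$, equal to the identity plus a Volterra operator with bounded kernel, with the following properties. First, $U\psi_1=1$. Second, $\varphi_{2,3}=U\psi_{2,3}$ have bounded derivatives and vanish at $\zeta=0$. Third, $UU^\dagger=1+F_\varphi$, where $\varphi$ is continued by zero to $\zeta<0$. Since $U$ is triangular, ${\cal T}=U^{-1}$, and Eq.~(\ref{psi}) holds. Solitons, which have exponential tails, are also covered, as we shall see.

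For $\varphi=v(\tau)e^{p\zeta}$ with $v=(v_2,v_3)^T$, Eq.~(\ref{lin}) becomes the Zakharov-Shabat problem
\begin{equation}\label{ZS}
\partial_\tau v_2=\tfrac i2\Omega^*v_3,\qquad
\partial_\tau v_3=\tfrac i2\Omega v_2-i\lambda v_3,\qquad
p=\frac{\nu}{i(\lambda-\Delta)} .
\end{equation}
We write $\lambda=\omega-i\varepsilon$. The half-plane $\mathrm{Re}\,p>0$ corresponds to $\varepsilon>0$, and $\partial_\tau|v|^2=-2\varepsilon|v_3|^2$. Thus $|v|$ does not grow and $|v_3|^2$ is integrable. Since $\Omega$ is integrable, $v_2$ has a limit. Therefore
\begin{equation}\label{A}
v(\tau)\to(A,0)^T,\qquad A=f_\Omega(\lambda)\,v(0).
\end{equation}
The row $f_\Omega$ consists of the scattering data of the controlling field on $\tau>0$. It is a {\em Schur row}, by which we mean a row $f=(f_2,f_3)$ that is analytic for $\varepsilon>0$ and satisfies $|f_2|^2+|f_3|^2\le1$.

A Schur row acts on a profile as a causal filter. Continue $\varphi'$ by zero beyond $L$ and take its Laplace transform $\hat\varphi$ on the line $\mathrm{Re}\,p=\eta$. Let $f[\varphi]$ be the scalar profile on $\zeta\le L$ whose derivative has the transform $f_2\hat\varphi_2+f_3\hat\varphi_3$. By the Plancherel theorem and dominated convergence, pointwise convergence of Schur rows implies convergence of $f[\varphi]$ in norm. Applying this to the rows of the evolution matrix of Eq.~(\ref{ZS}), we see that $\varphi(\tau)$ tends to $(g,0)^T$ with $g=f_\Omega[\varphi(0)]$. The medium is left with a standing pattern in the two lower levels. We write $F_g$ for its kernel, and from now on $\varphi$ denotes the profile at $\tau=0$.

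We can now state the main result. {\em The stored patterns that the controlling field can produce, exactly or as uniform limits, are precisely those whose profiles $(g,0)^T$ satisfy the operator inequality}
\begin{equation}\label{main}
F_g\le F_\varphi\qquad\mbox{\em on }\zeta\le L .
\end{equation}
Necessity follows at once from Eq.~(\ref{id2}). We prove sufficiency in three steps.

First we show that Eq.~(\ref{main}) holds if and only if $g=f[\varphi]$ for some Schur row. We have $F_\varphi={\cal H}_\varphi{\cal H}_\varphi^\dagger$, where
$$
({\cal H}_\varphi k)(x)=\sum_{j=2,3}\int_0^\infty\varphi_j'(x-t)k_j(t)\,dt,\qquad x\le L .
$$
If $g=f[\varphi]$, then ${\cal H}_g={\cal H}_\varphi M$, where the contraction $M$ multiplies Laplace transforms by $f^T$. This gives Eq.~(\ref{main}). Conversely, Eq.~(\ref{main}) says that ${\cal H}_\varphi^\dagger h\mapsto{\cal H}_g^\dagger h$ defines a contraction on the closed range of ${\cal H}_\varphi^\dagger$. The shift $t\to t+a$, $a>0$, of either function amounts to moving $h$ upstream by $a$. Hence this range is invariant under the shifts, and the contraction commutes with them. The commutant lifting theorem \cite{Sarason,FF} states that such a contraction, acting from an invariant subspace of $L^2(0,\infty;\mathbb C^2)$ into $L^2(0,\infty)$, is a restriction of $M^\dagger$ for some Schur row $f$. Then ${\cal H}_g={\cal H}_\varphi M$, that is, $g=f[\varphi]$. By Montel's theorem it also follows that the profiles satisfying Eq.~(\ref{main}) form a compact set.

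Second, we construct a field that steers Eq.~(\ref{ZS}) at $N$ distinct points $\lambda_j$ at once. Let the solutions $v^{(j)}(\tau)$ have given initial values and desired limits $(A_j,0)^T$. Collect their components in the rows $Y_2,Y_3$, and the $A_j$ in the row $A$. With $B=i\,\mathrm{diag}(\lambda_j)$, define the Pick matrix
\begin{equation}\label{Pick}
P_{jk}=\frac{v^{(j)\dagger}v^{(k)}-A_j^*A_k}{i(\lambda_k-\lambda_j^*)},\qquad
B^\dagger P+PB=Y_2^\dagger Y_2+Y_3^\dagger Y_3-A^\dagger A .
\end{equation}
For any field, $\partial_\tau P=-Y_3^\dagger Y_3$. Assume that $P_0=P(0)>0$, and put
$$
\xi=(Y_2(0)-A)P_0^{-1},\qquad K=B-\xi^\dagger A,\qquad \chi=Y_3P^{-1}.
$$
We choose $\Omega=-2iY_3\xi^\dagger$. Then $\partial_\tau Y_2=\xi\,\partial_\tau P$, so $Y_2=A+\xi P$ at all times. Equations (\ref{Pick}) and (\ref{ZS}) become
\begin{equation}\label{Lyap}
P^{-1}K^\dagger+KP^{-1}=\xi^\dagger\xi+\chi^\dagger\chi,\qquad
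\partial_\tau Y_3=Y_3(\xi^\dagger\xi P-K).
\end{equation}
Combining them with $\partial_\tau P^{-1}=\chi^\dagger\chi$ gives $\partial_\tau\chi=\chi K^\dagger$. Thus $P$ stays positive, and the field is explicit:
\begin{equation}\label{control}
\Omega(\tau)=-2i\chi(\tau)\left[P_0^{-1}+\int_0^\tau\chi^\dagger\chi\,d\tau'\right]^{-1}\xi^\dagger,
\qquad \chi(\tau)=\chi(0)e^{K^\dagger\tau}.
\end{equation}
Potentials of this form are known as pseudo-exponential \cite{GKS}.

We call the data {\em regular} if the rows $\chi(0)(K^\dagger)^m$, $0\le m<N$, are linearly independent. In that case $\chi(0)$ annihilates no eigenvector of $K^\dagger$, and by Eq.~(\ref{Lyap}) all eigenvalues of $K^\dagger$ have positive real parts. The integral in Eq.~(\ref{control}) then grows exponentially in every direction. So $P\to0$ and $Y_2\to A$ exponentially fast. By Eq.~(\ref{Pick}), $Y_3$ and $\Omega$ decay exponentially as well, and the target is reached.

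Regular data are dense among those with $P_0>0$. Indeed, the determinant of the rows above is a rational function of the real and imaginary parts of $v^{(j)}(0)$ and $A_j$. It does not vanish for $v^{(j)}(0)=(0,1)^T$, $A=0$. There $K=B$ has distinct eigenvalues, and Eq.~(\ref{Lyap}) gives $|\chi_j|^2=2\varepsilon_j(P^{-1})_{jj}>0$.

Third, we approximate an arbitrary Schur row $f$ by rows $f_\Omega$. Take distinct points $\lambda_j$ converging to a point of the lower half-plane. Let $v^{(j)}(0)$ be $(1,0)^T$ for odd $j$ and $(0,1)^T$ for even $j$. For $j\le N$ put $A_j=rf(\lambda_j)v^{(j)}(0)$ with $r=1-1/N$. The matrix $P_0$ is affine in $r^2$. At $r=1$ it is nonnegative by the necessity of Pick's condition \cite{FF}. At $r=0$ it is the Gram matrix of the independent functions $v^{(j)}(0)e^{-i\lambda_jt}$ on $t>0$. Hence $P_0>0$. We change the data by less than $1/N$ to make them regular, and apply Eq.~(\ref{control}). Since $|f_\Omega|\le1$, the resulting row satisfies
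$$
|(f_\Omega-f)(\lambda_j)\,v^{(j)}(0)|\le3/N,\qquad j\le N,
$$
for the unperturbed vectors. By Montel's theorem and the uniqueness theorem for analytic functions, $f_\Omega\to f$ as $N\to\infty$. Therefore $f_\Omega[\varphi]\to f[\varphi]$, and the proof of Eq.~(\ref{main}) is complete.

We next ask whether a strong enough laser can stop a pulse where it is. The number of atoms outside the level $|1\rangle$ upstream of $\zeta$ is proportional to $n(\zeta,\tau)=\int_{-\infty}^\zeta(1-\rho_{11})\,d\zeta$. Equation (\ref{MB}) gives $\partial_\tau n=-|\Omega_a|^2/(2\nu_0)$, so these excitations move only forward. The total path that they cover in the medium is measured by
$$
{\cal D}=c\int_{-\infty}^L\left[n(\zeta,0)-n(\zeta,\infty)\right]d\zeta\ \ge0 .
$$
{\em Suppose that $\rho_{11}>0$ almost everywhere at $\tau=0$. Then the infimum of ${\cal D}$ over all controlling fields is zero if and only if $\psi_2(\zeta,0)$ and $\psi_3(\zeta,0)$ are linearly dependent functions.} Equivalently, the coherences $\rho_{21}$ and $\rho_{31}$ must be proportional.

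To see this, note that ${\cal T}$ is injective by Eq.~(\ref{id3}) with $h=k$. So the condition is equivalent to the linear dependence of $\varphi_2$ and $\varphi_3$. If $\varphi=ug$ with a constant unit vector $u$, then $F_g=F_\varphi$. This $g$ satisfies Eq.~(\ref{main}) and has the same $\psi_1$ as $\varphi$, so the infimum is zero.

Conversely, let the infimum be zero. By compactness there is a $g$ with $G=F_\varphi-F_g\ge0$ and $n_g\equiv n_\varphi$. The computation leading to Eq.~(\ref{id3}) also gives $n=\langle1,(1-S^{-1})1\rangle$. Using the resolvent identity twice, we find
$$
n_\varphi-n_g=\langle X_1,GX_1\rangle+\langle GX_1,S_g^{-1}GX_1\rangle ,\qquad X_1=S_\varphi^{-1}1 .
$$
Both terms are nonnegative, so the first vanishes for every $\zeta$. Since $G\ge0$, each function $h=G(\cdot,x)$, $x\le L$, satisfies $\langle h,X_1\rangle=0$ for all $\zeta$. Equation (\ref{id3}) then gives $({\cal T}h)^*\psi_1=0$, whence ${\cal T}h=0$ and $h=0$. Thus $F_g=F_\varphi$. By Eq.~(\ref{id1}), $\varphi_2\varphi_2^\dagger+\varphi_3\varphi_3^\dagger=gg^\dagger$. This operator has rank at most one, so $\varphi_2$ and $\varphi_3$ are dependent.

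We now turn to solitons. For $\varphi=ve^{p\zeta}$, with $\eta<\mathrm{Re}\,p$, the kernel (\ref{F}) has rank one. Equation (\ref{psi}) gives
$$
\rho_{22}+\rho_{33}=\frac{\varepsilon^2\,\mathrm{sech}^2\phi_s}{|\lambda-\Delta|^2},\qquad
\phi_s=\kappa\zeta+\ln|v|+\mathrm{const},\qquad
\kappa=\mathrm{Re}\,p=\frac{\nu_0\varepsilon}{2|\lambda-\Delta|^2}.
$$
In terms of $v=e^z(1,w)^T$, Eq.~(\ref{ZS}) reads
\begin{equation}\label{Ric}
\partial_\tau w=-i\lambda w+\tfrac i2\Omega-\tfrac i2\Omega^*w^2,\qquad
\partial_\tau z=\tfrac i2\Omega^*w .
\end{equation}
This is the soliton of Ref.~\cite{RVB}, up to the sign convention for $|2\rangle$. Its width does not depend on $\Omega$ because an exponential is an eigenfunction of every filter $f$.

Let the soliton travel on the constant background $\Omega_0>0$ for $\tau<0$, with $\lambda$ off the segment $[-i\Omega_0,0]$. We take $v(0)=(1,w_0)^T$, where
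$$
w_0=\frac{\Omega_0}{\lambda+\sqrt{\lambda^2+\Omega_0^2}},\qquad |w_0|<1,
$$
and the root behaves as $\lambda$ at infinity. The distance covered after $\tau=0$ is
\begin{equation}\label{ell}
\ell=\frac c\kappa\ln\frac{|v(0)|}{|A|}={\cal L}_0+{\cal L}[\Omega],\qquad
{\cal L}_0=\frac{c}{2\kappa}\ln(1+|w_0|^2),\qquad
{\cal L}[\Omega]=-\frac c\kappa\ln|A| .
\end{equation}
Here ${\cal L}_0$ is the distance for instant switch-off, for which $A=1$. The conjecture of Ref.~\cite{RVB} is that ${\cal L}[\Omega]\ge0$ whatever the field does after $\tau=0$.

A train of $N$ solitons has the profile $\varphi=\sum_jv^{(j)}e^{p_j\zeta}$, and its imprint is $g=\sum_jA_je^{p_j\zeta}$. Substitution into Eq.~(\ref{F}) gives
$$
(F_\varphi-F_g)(x,y)=\nu\sum_{j,k}(P_0)_{jk}\,e^{p_kx+p_j^*y}.
$$
Hence {\em the attainable positions and phases of the $N$ memory bits, together with their limits, are exactly those with $P_0\ge0$.}

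For regular data with $P_0>0$, the field (\ref{control}) has the least possible fluence. Indeed, any field that reaches $A$ satisfies $\int_0^\infty Y_3^\dagger Y_3\,d\tau=P_0$ and $\xi P_0=-\frac i2\int_0^\infty\Omega^*Y_3\,d\tau$. Multiplying the latter relation by $\xi^\dagger$ and using the Cauchy-Schwarz inequality, we obtain
\begin{equation}\label{flu}
{\cal E}\ge4\,\xi P_0\xi^\dagger ,
\end{equation}
with equality for $\Omega=-2iY_3\xi^\dagger$. For one soliton the bound is $8\varepsilon|1-A|^2/(1+|w_0|^2-|A|^2)$. The design of minimum-energy pulses by inverse scattering has a precedent in magnetic resonance \cite{Epstein}.

For two solitons the braking limit is elementary. Define $\ell_1,\ell_2$ by Eq.~(\ref{ell}), that is, without the mutual shifts of the solitons. Normalize $|v^{(j)}(0)|=1$ and put
$$
a_j=|A_j|,\qquad \gamma=v^{(1)\dagger}v^{(2)}\big|_{\tau=0},\qquad
b=\frac{2\sqrt{\varepsilon_1\varepsilon_2}}{|\lambda_2-\lambda_1^*|}.
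$$
The condition $P_0\ge0$ means that $a_j\le1$ and $(1-a_1^2)(1-a_2^2)\ge b^2|\gamma-A_1^*A_2|^2$. The left-hand side is at most $(1-a_1a_2)^2$, so $1-a_1a_2\ge b(a_1a_2-|\gamma|)$. Equality is possible with $a_1=a_2$ and $\arg(A_1^*A_2)=\arg\gamma$. Therefore
\begin{equation}\label{two}
\inf_\Omega\,(\kappa_1\ell_1+\kappa_2\ell_2)=c\ln\frac{1+b}{1+b|\gamma|}.
\end{equation}
Different solitons on the same background have different $w_0$, so $|\gamma|<1$. The limit (\ref{two}) is thus strictly positive, although each soliton alone can be stopped in an arbitrarily short distance.

We now find the shortest stopping distance of one soliton when $|\Omega|\le\Omega_m$ for $\tau>0$. Put $|w|=\tan(\theta/2)$ with $0\le\theta\le\pi$, and let $\theta_0=\theta(0)$. Equations (\ref{ZS}) and (\ref{Ric}) give
$$
\ell=\frac{c\varepsilon}{\kappa}\int_0^\infty\sin^2\frac\theta2\,d\tau,\qquad
\partial_\tau\theta=-\varepsilon\sin\theta+\mathrm{Re}\frac{i\Omega w^*}{|w|}\ \ge\ -\varepsilon\sin\theta-\Omega_m .
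$$
The inequality holds almost everywhere, including on the set where $\theta=0$ or $\pi$. The function
$$
V(\theta)=\int_0^\theta\frac{\sin^2(\theta'/2)\,d\theta'}{\Omega_m+\varepsilon\sin\theta'}
$$
therefore obeys $\partial_\tau V\ge-\sin^2(\theta/2)$. If $\ell$ is finite, then $A\neq0$ and $\theta\to0$. Integrating over $\tau$, we find
\begin{equation}\label{lmin}
\ell\ \ge\ \ell_{\min}=\frac{2c|\lambda-\Delta|^2}{\nu_0}\int_0^{\theta_0}\frac{\sin^2(\theta/2)\,d\theta}{\Omega_m+\varepsilon\sin\theta}.
\end{equation}
Equality requires $\Omega=i\Omega_mw/|w|$ until $w$ vanishes, and $\Omega=0$ afterwards. Under this field the phase of $w$ turns at the constant rate $-\omega$. The unique optimal field is therefore the rectangular pulse
\begin{equation}\label{bang}
\Omega(\tau)=i\Omega_m\frac{w_0}{|w_0|}e^{-i\omega\tau},\qquad
0<\tau<\tau_*=\int_0^{\theta_0}\frac{d\theta}{\Omega_m+\varepsilon\sin\theta}.
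\end{equation}
It brings the soliton to complete rest at the finite time $\tau_*$.

At $\Omega_m=0$ the bound (\ref{lmin}) equals ${\cal L}_0$, and it decreases strictly with $\Omega_m$. {\em The conjecture is thus false for every soliton and every peak amplitude $\Omega_m>0$.} Consider, for example, $\lambda=-i\varepsilon$ and $\Omega_m=\Omega_0\ll\varepsilon$, the regime of the conventional slow-light soliton. The optimal procedure is to reverse the sign of the controlling field, keep it on for the time $\tau_*\approx\ln2/\varepsilon$, and then turn it off. This gives $\ell_{\min}/{\cal L}_0\approx2\ln2-1\approx0.39$ with no increase in laser power.

One may try to save the conjecture by allowing only intensity modulation, $0\le\Omega\le\Omega_0$. {\em In this class it is true if and only if $\omega=0$.} For $\omega=0$ we have $\Omega_0<\varepsilon$ and $w=iu$, where $\partial_\tau u=-\varepsilon u+\Omega(1+u^2)/2$. Hence $0<u<1$ at all times, and $\ln|A|=-\frac12\int_0^\infty\Omega u\,d\tau\le0$. For general $\omega$, a weak field $\Omega=\delta\,h(\tau)$ with real $h$ of compact support gives
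$$
\ln|A|=-\frac\delta2\int_0^\infty h(\tau)\,\mathrm{Im}\left(w_0e^{-i\lambda\tau}\right)d\tau+O(\delta^2).
$$
If $\omega\ne0$, the factor multiplying $h$ changes sign. A suitably timed weak pulse with $h\ge0$ then makes ${\cal L}[\Omega]$ negative.

For $|\omega|\ge\varepsilon$ even a monotone switch-off does better than the instant one. Lower the field from $\Omega_0$ to $\delta$ at $\tau=0$, and to zero at a late time $T$. Then
$$
\ln|A|=\frac\delta2\,\mathrm{Re}\,\frac{w_0(1-e^{-i\lambda T})}{\lambda}+O(\delta^2).
$$
For $\omega\ge\varepsilon$, both $\lambda$ and $\sqrt{\lambda^2+\Omega_0^2}$ lie in the sector $-\pi/4\le\arg<0$, the latter strictly inside it. So $\mathrm{Re}(w_0/\lambda)>0$, and $\ln|A|>0$ for large $T$ and sufficiently small $\delta$. The case $\omega\le-\varepsilon$ follows from the symmetry $\lambda\to-\lambda^*$.

There is nevertheless an exact sense in which instant switch-off is optimal. {\em Let $\Omega$ have bounded variation and let $\varepsilon>\sup|\Omega|$, the supremum including $\Omega_0$. Then}
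\begin{equation}\label{sum}
\lim_{W\to\infty}\int_{-W}^{W}\kappa\,{\cal L}[\Omega]\,d\omega=\frac{\pi c}{4}\,{\cal E}.
\end{equation}
The integral runs over the solitons $\lambda=\omega-i\varepsilon$ with fixed $\varepsilon$. Any gain at one frequency is thus outweighed by losses at others, unless the field vanishes for $\tau>0$. This is an exact trace formula of the kind anticipated in Ref.~\cite{RVB}, and we derive it by the usual contour argument \cite{FT}.

In the half-plane $\mathrm{Im}\,\lambda\le-\varepsilon$, Eq.~(\ref{Ric}) preserves the disk $|w|<1$. So $\ln A=\frac i2\int_0^\infty\Omega^*w\,d\tau$ is analytic there. We write
$$
w(\tau)=\frac i2\int_{-\infty}^\tau e^{-i\lambda(\tau-t)}\left(\Omega-\Omega^*w^2\right)dt .
$$
Integration by parts bounds the linear term by $C/|\lambda|$, and the nonlinear term is at most $\frac12\sup|w|$. Hence $|w|\le2C/|\lambda|$. Along every ray going into the lower half-plane, $\lambda w\to\Omega/2$ at the points of continuity of $\Omega$. Thus $\lambda\ln A$ is bounded and tends to $i{\cal E}/4$ along these rays. Closing the contour by a large semicircle gives $\int\ln A\,d\omega=-\pi{\cal E}/4$. The real part of this relation is Eq.~(\ref{sum}).

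{\em Discussion}. We have described the memory patterns that a controlling laser can write from an arbitrary slow-light pulse in the $\Lambda$-model. The kernel $F_\varphi$ can only decrease in time, and Eq.~(\ref{main}) shows that this is the only obstruction. The single soliton is exceptional, because its two coherences are proportional and one rotation of the levels $|2\rangle,|3\rangle$ stops all of it. Its stopping distance is limited only by the laser, through Eqs.~(\ref{flu}) and (\ref{lmin}). A train of different solitons has a braking limit that is independent of laser power, given for two solitons by Eq.~(\ref{two}). These bounds specify how closely memory bits, or the solitonic probes proposed in Ref.~\cite{RVB}, can be brought to a chosen place.

Our results assume equal coupling constants, a sharp line and no relaxation. The extremal patterns in Eq.~(\ref{main}) may require unbounded fluence, and we have solved the problem with a peak-power bound only for one soliton. We have also not determined for which $0<|\omega|<\varepsilon$ a monotone ramp can improve on instant switch-off.

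\end{document}
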